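\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}
\title[Forests and the Orlik-Terao algebra]{Forests and the Orlik-Terao algebra of type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show by an elementary argument that the Orlik-Terao algebra on $n+1$ points is freely generated, over its natural polynomial subalgebra, by the span of the forests on $n$ points.
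This gives a short proof of Pagaria's theorem, which comprises the Moseley-Proudfoot-Young conjecture and a formula for the character of the connected part of the algebra.
The same argument shows that the connected part is a free module.
\end{abstract}

\maketitle

\section{Introduction}
The rational functions $e_{ij}=1/(x_i-x_j)$ generate the Orlik-Terao algebra $OT_n$ of the braid arrangement \cite{Terao02,PS06}.
The sums $z_i=\sum_{j\neq i}e_{ij}$ make it a module over a polynomial ring $R_n$ in $n-1$ variables, and the quotient $M_n=OT_n/(z_1,\dots,z_n)$ is the intersection cohomology of a hypertoric variety \cite{BP09}.
Moseley, Proudfoot, and Young compared $M_n$ with the cohomology $D_n$ of the space of $n$ distinct ordered points of $SU_2$ modulo left translation.

\begin{conjecture}[{\cite[Conjecture 2.10]{MPY}}]
The graded $S_n$-representations $M_n$ and $D_n$ are isomorphic for all $n$.
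\end{conjecture}

We know of two proofs.
The first is due to Pagaria \cite[Theorem 4.7]{Pagaria}, whose theorem also determines the character of the ideal $T_n\subseteq OT_n$ spanned by the connected monomials.
He extracts a virtual formula for $D_n$ from the Cohen-Taylor-Totaro-K\v{r}iz spectral sequence, and matches it with $M_n$ through plethystic identities and an induction on $n$.
The second is due to Crowley and Proudfoot \cite{CP25}, who treat all connected graphs and obtain a canonical duality.
Their argument uses minimal extension sheaves \cite{BP09} and the identification of the cohomology ring with an internal zonotopal algebra \cite{CDHP}.
Both proofs also need the theorem of Proudfoot and Speyer that $OT_n$ is free over $R_n$ \cite[Proposition 7]{PS06}.

We prove both parts of Pagaria's theorem (Theorem \ref{thm:main}) without these tools.
The idea is to add a point and to describe the $S_n$-representation $OT_{n+1}$ in two ways.
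Partial fractions in $x_{n+1}$ express it in terms of $OT_n$.
On the other hand, multiplication gives an isomorphism
\[ R_{n+1}\otimes F_n \simeq OT_{n+1}, \]
where $F_n$ is the span of the forest monomials on $n$ vertices (Theorem \ref{thm:free}).
We check this by evaluating at $n!$ real points where the $z_i$ take prescribed values.
The space $F_n$ is a copy of the cohomology $C_n$ of the configuration space of $\R^3$, and comparing the two descriptions yields
\[ C_n\simeq M_n\otimes (V_{(n)}\oplus qV_{(n-1,1)}). \]
This is equivalent to the conjecture, as was noted in \cite[Remark 2.13]{MPY}.
Using trees in place of forests we find that $T_n$ is free over $R_n$, as predicted in \cite[Conjecture 4.9]{Pagaria}, and we read off its character.
The only results that the proof quotes are Propositions \ref{prop:C} and \ref{prop:CD}, two facts about configuration spaces that were available when the conjecture was made.

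Several ingredients have precedents.
The basis in Lemma \ref{lem:standard} is the broken circuit basis, cf.\ \cite{Terao02,PS06}.
Finding a critical point in each chamber is an idea of Stieltjes, developed for arrangements by Varchenko \cite{Var95}; the real fibers of the map $(z_i)_i$ are studied in \cite{SSV}.
The tree case of Lemma \ref{lem:interpolation} is an analogue of Varchenko's description of the functions on the critical set of a master function, see \cite{Var14}.
The character of $T_n$ can also be deduced from a theorem of Brion and Vergne \cite{BV99}, according to which $T_n$ is free over a different ring, that of differential operators with constant coefficients.

\section{Definitions}
Vector spaces and tensor products are over $\Q$ unless we say otherwise.

\begin{definition}
The Orlik-Terao algebra $OT_n$ is the subalgebra of $\Q(x_1,\dots,x_n)$ generated by the elements $e_{ij}=1/(x_i-x_j)=-e_{ji}$ for $i\neq j$.
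We give each $e_{ij}$ degree one, and $S_n$ acts on the indices.
\end{definition}

A \emph{monomial} is a product of elements $e_{ij}$ with $i<j$.
We identify it with the multigraph on $[n]=\{1,\dots,n\}$ that has one edge $ij$ for each factor $e_{ij}$.
Thus a monomial has components, and it may be connected, a forest, or a tree.
Forests have no multiple edges, and trees are connected forests on the whole vertex set.

\begin{definition}
We write $F_n\subseteq OT_n$ for the span of the forests and $T_n\subseteq OT_n$ for the span of the connected monomials.
\end{definition}

Both are graded subrepresentations, and $T_n$ is an ideal.
In degree $n-1$ they coincide: $T_n^{n-1}=F_n^{n-1}$ is the span of the trees.

\begin{definition}
The graded ring $R_n=\Q[z_1,\dots,z_n]/(z_1+\dots+z_n)$ maps equivariantly to $OT_n$ by $z_i\mapsto\sum_{j\neq i}e_{ij}$.
We denote the image of $z_i$ by the same letter, and we set $M_n=OT_n/(z_1,\dots,z_n)$.
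\end{definition}

\begin{definition}
Let $\Conf_n(X)$ be the space of $n$-tuples of distinct points of $X$.
The graded $S_n$-representations $C_n$ and $D_n$ are given by
\[ C_n^k=H^{2k}(\Conf_n(\R^3);\Q),\qquad D_n^k=H^{2k}(\Conf_n(SU_2)/SU_2;\Q). \]
\end{definition}

For a graded representation $V$ of $S_n$, let $\Hilb_V$ be its Hilbert series and $\ch_V$ its graded Frobenius character, both in the variable $q$.
The irreducible representation $V_\lambda$ has character $s_\lambda$, and $l_n$ denotes the character of the multilinear part of the free Lie algebra on $n$ letters.
The Kronecker product $*$ satisfies $\ch_{V\otimes W}=\ch_V*\ch_W$.
Its unit is $s_n$, so every power series in $q$ with constant term $s_n$ is invertible for $*$.
For $n\geq 2$ we put
\[ w_n=s_n+q\,s_{n-1,1}. \]

The next statement is classical.
See \cite[Chapter III]{Cohen} for the ring and \cite[Theorem 4.4(iii)]{SW97} for the character.

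\begin{proposition}
\label{prop:C}
There is a graded $S_n$-equivariant isomorphism $C_n\simeq OT_n/(e_{ij}^2 : i\neq j)$.
Moreover $\dim C_n=n!$, and the top piece $C_n^{n-1}$ has Frobenius character $l_n$.
\end{proposition}

We also need the following identity, and we recall its short proof from \cite{MPY}.

\begin{proposition}[{\cite[Proposition 2.5]{MPY}}]
\label{prop:CD}
For $n\geq 2$ we have $\ch_{C_n}=\ch_{D_n}*w_n$.
\end{proposition}
\begin{proof}
Translating the last point to the identity gives an $S_n$-equivariant identification of $\Conf_{n+1}(SU_2)/SU_2$ with $\Conf_n(\R^3)$.
Forgetting that point makes this space an equivariant fiber bundle over $\Conf_n(SU_2)/SU_2$.
The base is homeomorphic to $\Conf_{n-1}(\R^3)$, so it is simply connected and has no odd cohomology.
The fiber is $S^3$ minus $n$ points, with cohomology $V_{(n)}$ in degree $0$ and $V_{(n-1,1)}$ in degree $2$.
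The Serre spectral sequence therefore degenerates by parity.
\end{proof}

\section{Bases of the Orlik-Terao algebra}
We first give a basis over $\Q$ and then a basis over the polynomial ring.
Call a monomial of $OT_n$ \emph{standard} if it has the form $u_2u_3\cdots u_n$, where each $u_k$ is either $1$ or a power $e_{ik}^a$ with $i<k$ and $a\geq 1$.

\begin{lemma}
\label{lem:standard}
The standard monomials form a basis of $OT_n$.
Those with $\deg u_k\leq 1$ for all $k$ form a basis of $F_n$, and those with $\deg u_k\geq 1$ for all $k$ form a basis of $T_n$.
\end{lemma}
\begin{proof}
By uniqueness of partial fractions in $x_n$, the elements $1$ and $e_{in}^a$ (for $i<n$ and $a\geq1$) are linearly independent over $\Q(x_1,\dots,x_{n-1})$.
By induction on $n$, the standard monomials are linearly independent.

A nonstandard monomial has a factor $e_{ik}e_{jk}$ with $i<j<k$, which we rewrite using
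\[ e_{ik}e_{jk}=e_{ij}e_{jk}-e_{ij}e_{ik}. \]
This lowers the sum of the second indices of the factors, so after finitely many steps only standard monomials remain.
Each step preserves the number of edges and the vertex sets of the components.
Hence it takes forests to forests and connected monomials to connected monomials.

Finally, the simple graph underlying a standard monomial has no cycle, since the largest vertex of a cycle has two smaller neighbors.
So a standard monomial is a forest exactly when no edge is repeated, and it is connected exactly when it has $n-1$ distinct edges.
\end{proof}

The proof also shows that antisymmetry and the three-term relation generate all relations among the $e_{ij}$, so our $OT_n$ is the algebra defined by generators and relations in \cite{Pagaria}.
Counting standard monomials gives
\begin{equation}
\label{eq:hilb}
\begin{aligned}
\Hilb_{F_n}&=\prod_{k=1}^{n}\bigl(1+(k-1)q\bigr),\\
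\Hilb_{OT_{n+1}}&=\prod_{k=1}^{n}\Bigl(1+\frac{kq}{1-q}\Bigr)=\frac{\Hilb_{F_n}}{(1-q)^n},\\
\Hilb_{T_{n+1}}&=\prod_{k=1}^{n}\frac{kq}{1-q}=\frac{n!\,q^n}{(1-q)^n}.
\end{aligned}
\end{equation}
In particular $F_n$ and $T_{n+1}^n$ both have dimension $n!$.

For the rest of this section we fix $n\geq1$ and work in $OT_{n+1}$, which contains $OT_n$ and hence $F_n$.
Its elements are translation invariant, so we may set $x_{n+1}=0$ and regard them as rational functions on $\R^n$.
Then $R_{n+1}$ is the polynomial ring $\Q[z_1,\dots,z_n]$, acting through
\[ z_i=\frac{1}{x_i}+\sum_{j\in[n]\setminus\{i\}}\frac{1}{x_i-x_j}. \]

\begin{lemma}
\label{lem:points}
For every $c\in\R_{>0}^n$ there is a set $Z\subset\R^n$ of $n!$ points, each with distinct nonzero coordinates, on which $z_i=c_i$ for all $i\in[n]$.
\end{lemma}
\begin{proof}
The function
\[ \Phi(x)=\exp\Bigl(-\sum_{i=1}^n c_ix_i\Bigr)\prod_{i=1}^n x_i\prod_{1\leq i<j\leq n}|x_i-x_j| \]
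is positive on each of the $n!$ open cones $0<x_{\sigma(1)}<\dots<x_{\sigma(n)}$, $\sigma\in S_n$.
It vanishes on the boundary of the cone and tends to zero at infinity within it.
So it has a maximum in each cone, and there $0=\partial_i\log\Phi=z_i-c_i$.
\end{proof}

\begin{lemma}
\label{lem:interpolation}
Let $c$ and $Z$ be as in Lemma \ref{lem:points}, and let $E$ be either $T_{n+1}^n$ or $F_n$.
Then any basis of $E$ restricts to a basis of the real vector space $\R^Z$ of functions on $Z$.
\end{lemma}
\begin{proof}
Let $U\subseteq\R^Z$ be the real span of the restrictions of the elements of $E$.
As $\dim E=n!=|Z|$, we must show that $U=\R^Z$.
It suffices to prove that $x_kU\subseteq U$ for all $k\in[n]$.
Indeed, every function on a finite set is polynomial, so $U$ is then an ideal of $\R^Z$; and $U$ contains a monomial, which vanishes nowhere.
The equalities below are between functions on $Z$.
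For nonempty $B\subseteq[n]$ we write $c_B=\sum_{i\in B}c_i>0$.

\emph{Trees.}
Let $m$ be a tree on $[n+1]$.
Telescoping $x_k=x_k-x_{n+1}$ along the path from $k$ to $n+1$ expresses $x_km$ as a signed sum of monomials $m'$, each obtained from $m$ by deleting one edge.
Such an $m'$ has two components; let $B$ be the one that does not contain $n+1$.
Then
\[ c_B\,m'=\sum_{i\in B}z_i\,m'=\sum_{i\in B}\ \sum_{j\in[n+1]\setminus B}e_{ij}\,m' \]
is a signed sum of trees.
Hence $m'\in U$, and so $x_km\in U$.

\emph{Forests.}
Let $m$ be a forest on $[n]$.
We prove that $x_km\in U$ for all $k$ by induction on the number of components of $m$.
Let $B$ be the component containing $k$.
Since $x_ie_{ij}+x_je_{ji}=1$, we have
\[ \sum_{i\in B}c_ix_i=\sum_{i\in B}x_iz_i=|B|+\binom{|B|}{2}+\sum_{i\in B}\ \sum_{j\in[n]\setminus B}x_ie_{ij}, \]
and therefore
\[ c_B\,x_km=\sum_{i\in B}c_i(x_k-x_i)m+\binom{|B|+1}{2}m+\sum_{i\in B}\ \sum_{j\in[n]\setminus B}x_i\,(e_{ij}m). \]
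Telescoping along the path from $k$ to $i$ shows that $(x_k-x_i)m$ is a signed sum of subforests of $m$.
So the first two terms on the right lie in $U$.
The last sum is empty if $m$ is connected.
Otherwise each $e_{ij}m$ is, up to sign, a forest with fewer components, and the sum lies in $U$ by induction.
\end{proof}

\begin{theorem}
\label{thm:free}
For $n\geq 1$ the multiplication maps
\[ R_{n+1}\otimes F_n\to OT_{n+1}\qquad\text{and}\qquad R_{n+1}\otimes T_{n+1}^n\to T_{n+1} \]
are isomorphisms of graded $R_{n+1}$-modules.
The first is $S_n$-equivariant and the second is $S_{n+1}$-equivariant.
\end{theorem}
\begin{proof}
Equivariance is clear.
By \eqref{eq:hilb}, the source and the target of each map have the same Hilbert series, so it is enough to prove injectivity.
Let $(m_r)_r$ be a basis of $F_n$ or of $T_{n+1}^n$, and suppose that $\sum_r f_r(z_1,\dots,z_n)\,m_r=0$ for some polynomials $f_r$.
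Given $c\in\R_{>0}^n$, restrict this relation to the set $Z$ of Lemma \ref{lem:points}.
We get $\sum_r f_r(c)\,m_r|_Z=0$, so $f_r(c)=0$ for all $r$ by Lemma \ref{lem:interpolation}.
A polynomial that vanishes on $\R_{>0}^n$ is zero.
\end{proof}

\section{Proof of the MPY conjecture}
It remains to compare the two descriptions of $OT_{n+1}$ given by Lemma \ref{lem:standard} and Theorem \ref{thm:free}.

\begin{theorem}[{\cite[Theorem 4.7]{Pagaria}}]
\label{thm:main}
For every $n\geq 1$,
\[ \ch_{M_n}=\ch_{D_n}\qquad\text{and}\qquad \ch_{T_n}=q^{n-1}\,l_n*\ch_{R_n}. \]
\end{theorem}
\begin{proof}
For $n=1$ all the representations involved are $\Q$, so let $n\geq 2$.
A standard monomial that is not a forest is divisible by some $e_{ij}^2$.
By Proposition \ref{prop:C}, the quotient map $OT_n\to C_n$ therefore restricts to a surjection $F_n\to C_n$, which is bijective because both spaces have dimension $n!$.
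In particular $T_n^{n-1}=F_n^{n-1}$ has Frobenius character $l_n$.
The second formula now follows from the isomorphism $T_n\simeq R_n\otimes T_n^{n-1}$ of Theorem \ref{thm:free}.

By the same theorem, $OT_n$ is a free graded $R_n$-module.
It is thus freely generated by any graded complement of the ideal $(z_1,\dots,z_n)$.
Choosing an $S_n$-stable complement, we obtain $\ch_{OT_n}=\ch_{R_n}*\ch_{M_n}$.

We now compute the character of the restriction $\Res OT_{n+1}$ to $S_n$.
By Lemma \ref{lem:standard}, $OT_{n+1}$ is a free $OT_n$-module with basis $1$ and $e_{i,n+1}^a$, for $i\in[n]$ and $a\geq1$.
For fixed $a$, the elements $e_{i,n+1}^a$ span the permutation representation $V_{(n)}\oplus V_{(n-1,1)}$.
Hence
\begin{equation}
\label{eq:first}
\ch_{\Res OT_{n+1}}=\ch_{OT_n}*\Bigl(s_n+\frac{q\,(s_n+s_{n-1,1})}{1-q}\Bigr)=\frac{\ch_{R_n}*\ch_{M_n}*w_n}{1-q}.
\end{equation}
On the other hand, $R_n$ is the symmetric algebra on $V_{(n-1,1)}$, while $\Res R_{n+1}$ is the symmetric algebra on $V_{(n)}\oplus V_{(n-1,1)}$.
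So Theorem \ref{thm:free}, the isomorphism $F_n\simeq C_n$, and Proposition \ref{prop:CD} give
\begin{equation}
\label{eq:second}
\ch_{\Res OT_{n+1}}=\frac{\ch_{R_n}*\ch_{C_n}}{1-q}=\frac{\ch_{R_n}*\ch_{D_n}*w_n}{1-q}.
\end{equation}
The series $\ch_{R_n}*w_n$ has constant term $s_n$, so it is invertible.
Cancelling it from \eqref{eq:first} and \eqref{eq:second} leaves $\ch_{M_n}=\ch_{D_n}$.
\end{proof}

The character of the whole algebra follows as in \cite{Pagaria}.
Below, $h_m$ is the complete homogeneous symmetric function, brackets denote plethysm, and the partition $\lambda$ has $\ell(\lambda)$ parts, of which $m_j$ are equal to $j$.

\begin{corollary}[{\cite[Corollary 4.8]{Pagaria}}]
For every $n\geq 1$,
\[ \ch_{OT_n}=\sum_{\lambda\vdash n}q^{n-\ell(\lambda)}\prod_{j\geq1}h_{m_j}[l_j*\ch_{R_j}]. \]
\end{corollary}
\begin{proof}
Sorting the standard monomials by their components gives $OT_n=\bigoplus_\pi\bigotimes_{B\in\pi}T_B$.
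Here $\pi$ runs over the set partitions of $[n]$, and $T_B$ is the copy of $T_{|B|}$ in the variables indexed by $B$.
The summands with block sizes $\lambda$ form a representation induced from $\prod_j S_j\wr S_{m_j}$, with character $\prod_j h_{m_j}[\ch_{T_j}]$.
Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
Reducing Theorem \ref{thm:free} modulo the $z_i$ shows that the standard forests on $[n]$ form a basis of $M_{n+1}$.
The natural maps $C_n\leftarrow F_n\to M_{n+1}$ are thus explicit isomorphisms of graded $S_n$-representations.
For the full symmetric group our proof, like that of \cite{Pagaria}, compares characters; see \cite{CP25} for a canonical duality between $M_n$ and $D_n$.
\end{remark}

\end{document}
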